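\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage[many]{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue!60!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ticketRule}{\textsc{TicketTransfer}}
\newcommand{\oldRule}{\textsc{NormalizedGeometricWinStrengthScore}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newtcolorbox{mybox}[1]{colback=blue!8!white,colframe=gray!30!black,title={#1}}

\title{A Simple Strategyproof Tournament Rule\\ for Teams with a Constant Degree of Selfishness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament rule draws a champion from the results of a round robin among $n$ teams. It is \emph{$2$-non-manipulable for $\lambda$} if fixing a match never earns the two teams involved more than $\lambda$ times the winning probability that one of them gives up. Pennock, Schoepflin, and Wang proved that a monotone and Condorcet consistent rule can achieve this with $\lambda=11$. Ding, Li, and Wang later reached $\lambda=2$ with a more elaborate rule. Both constructions give every team a geometric score and then bound the effect of one match on all the scores.

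We obtain $\lambda=2$, and hence both guarantees, by a one-page counting argument. If no team is undefeated, every team receives three lottery tickets. Each team with exactly one loss takes a ticket from every team it beat, keeps one, and hands the rest to the team that beat it. The only fact about tournaments that the proof needs is that a one-loss team beats at most one other one-loss team.
\end{abstract}

\section{Introduction}
After $n$ teams have each played one another once, the organizer has to name a champion, possibly at random. Two requirements on her rule are standard. It should be \emph{Condorcet consistent}: an undefeated team always wins. It should also be \emph{monotone}: no team profits from losing a match.

A third concern is that one team may throw a match to help another. No Condorcet consistent rule can stop every pair from raising its joint winning probability \cite{APT}. Pennock, Schvartzman, and Xue \cite{PSX} therefore considered partly selfish teams, which give up probability $x$ only if the pair as a whole gains more than $\lambda x$. A rule that never offers such a trade is called $2$-NM$_\lambda$. They showed that Condorcet consistency forces $\lambda\ge1$, and conjectured that $\lambda=1$ is attainable.

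The first bound independent of $n$ is the main theorem of Pennock, Schoepflin, and Wang \cite{PSW}: for every number of teams, there is a Condorcet consistent, monotone, $2$-NM$_{11}$ rule. Ding, Li, and Wang \cite{DLW} lowered the constant to $2$ by adding tuned bonuses to the construction of \cite{PSW}. Both rules weigh every team by a score that decays geometrically in its number of losses. This suggests the following question.

\begin{quote}
\textbf{Main Question: }\textit{How simple can a Condorcet consistent, monotone rule with constant $\lambda$ be, together with its analysis?}
\end{quote}

\subsection{Our Results}
We define a rule, \ticketRule, that looks only at teams with at most one loss. We prove that it is Condorcet consistent, monotone, and $2$-NM$_\lambda$ for every $\lambda\ge2$ and every $n$ (Theorem~\ref{thm:main}). Taking $\lambda=11$ gives the guarantee of \cite{PSW}. Taking $\lambda=2$ matches the best bound we know of, that of \cite{DLW}. Our contribution is the simplicity of the rule and the proof, not a better constant.

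The idea is as follows. Suppose that team $j$ has a single loss, to team $i$. Then $i$ can make $j$ champion, so one of the two must hold constant probability, and $i$ must hold a constant fraction of whatever $j$ stands to gain. The earlier rules give constant probability to both. Reaching one loss is then valuable, so every team that beats a two-loss team must also have something substantial to lose. Their geometric scores repeat this at every level.

We instead give the large reward to $i$ alone, and give $j$ a reward of only $1/(3n)$. Each team that $j$ beats pays this same amount. A team that throws a match so as to leave $j$ with one loss becomes one of the payers, and loses exactly what $j$ gains. Thus no second level is needed. The joint probability of a pair does not depend on its own match at all, unless that match decides whether one of the two is undefeated.

The theorem in \cite{PSW} is phrased for their particular rule. Appendix~\ref{app:old} gives a short proof of that literal statement too. The main text does not depend on it.

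\section{Related Work}
Pairwise collusion in tournaments was first studied by Altman, Procaccia, and Tennenholtz \cite{APT} and by Altman and Kleinberg \cite{AK}. Schneider, Schvartzman, and Weinberg \cite{SSW} bounded the additive gain of a pair, and showed that $1/3$ is the optimal bound for Condorcet consistent rules. The parameter $\lambda$ and the gain--loss formulation that we use come from \cite{PSX}.

Three papers are close to ours. From \cite{PSW} we take the idea of rewarding a team for beating a strong opponent and spreading the unused probability uniformly. Their analysis bounds the total score by a convexity argument over degree sequences and an infinite series, and then estimates how this total moves when a match is reversed.

The \textsc{BlockBonusedWinStrength} rule of \cite{DLW} keeps the geometric scores and adds a bonus for beating a one-loss team. It has five numerical parameters and a separate bonus schedule for each possible number of one-loss teams, and its analysis takes six lemmas. We borrow their word \emph{blocker}, and our payment to the blocker plays the role of their bonus.

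Mik\v{s}an\'{\i}k, Schvartzman, and Soukup \cite{MSS} study additive manipulation. Their \textsc{SignificantOnly} rule concentrates probability on teams with few losses and on the teams that beat them, and is uniform when every team has many losses. The elementary fact that at most three teams have exactly one loss appears there and in \cite{DLW}.

What is new here is the transfer of tickets. It makes gain and loss cancel exactly, which removes both the scores and the case distinction on the number of one-loss teams.

\section{Preliminaries}
\begin{definition}[tournaments and rules]
A \emph{tournament} $T$ on $n$ teams specifies, for each two teams, which one beats the other. Two distinct tournaments are \emph{$\{i,j\}$-adjacent} if they differ only in the match between $i$ and $j$. A \emph{tournament rule} $r$ assigns to each $T$ a probability distribution $(r_k(T))_k$ on the teams.
\end{definition}

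\begin{definition}[Condorcet consistency]
A \emph{Condorcet winner} is a team with no loss. A rule is \emph{Condorcet consistent} if it gives probability $1$ to the Condorcet winner whenever there is one.
\end{definition}

Let $T$ and $T'$ be $\{i,j\}$-adjacent, with the names chosen so that $i$ beats $j$ in $T$. We call the passage from $T$ to $T'$ a \emph{throw} by $i$ to $j$. Its \emph{loss} and \emph{gain} are
\[
L=r_i(T)-r_i(T'),\qquad G=r_j(T')-r_j(T).
\]

\begin{definition}[monotonicity and $2$-NM$_\lambda$ \cite{PSX}]
A rule is \emph{monotone} if $L\ge0$ for every throw. For $\lambda\ge0$, it is \emph{$2$-non-manipulable for $\lambda$} ($2$-NM$_\lambda$) if every throw satisfies
\[
r_i(T')+r_j(T')\le r_i(T)+r_j(T)+\lambda\max\{r_i(T)-r_i(T'),\,r_j(T)-r_j(T')\},
\]
that is, $G-L\le\lambda\max\{L,-G\}$.
\end{definition}

\begin{observation}\label{obs:reduce}
Let $c\ge1$. If $0\le G\le cL$ for every throw, then the rule is monotone and $2$-NM$_\lambda$ for all $\lambda\ge c-1$.
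\end{observation}
\begin{proof}
The hypothesis gives $L\ge0$, and so $G-L\le(c-1)L\le\lambda L\le\lambda\max\{L,-G\}$.
\end{proof}

\section{Non-Manipulability for $\lambda$}\label{sec:main}
An \emph{almost-Condorcet winner} is a team with exactly one loss, and its \emph{blocker} is the team that beats it. We write $A(T)$ for the set of almost-Condorcet winners of $T$.

\begin{mybox}{\ticketRule}
\begin{enumerate}
\item If $T$ has a Condorcet winner, select it and stop.
\item Otherwise $n\ge3$. Give every team $3$ tickets.
\item Each $a\in A(T)$ makes the following \emph{transfer}. It takes one ticket from each of the $n-2$ teams it beats, keeps one of them, and gives the other $n-3$ to its blocker.
\item Let $x_k(T)$ be the resulting number of tickets of team $k$, and output $r_k(T)=x_k(T)/(3n)$.
\end{enumerate}
\end{mybox}

For example, if there is just one almost-Condorcet winner, it ends with $4$ tickets, its blocker with $n$, and every other team with $2$. We first check that no team runs out of tickets.

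\begin{lemma}\label{lem:three}
In any tournament $T$, a member of $A(T)$ beats at most one other member. Consequently $|A(T)|\le3$, and \ticketRule\ outputs a probability distribution.
\end{lemma}
\begin{proof}
If $a\in A(T)$ beat two members of $A(T)$, the loser of the match between those two would have two losses. Since $a$ also loses to only one team, $|A(T)|\le3$. Each team therefore pays at most three tickets, so $x_k(T)\ge0$. Transfers preserve the total of $3n$ tickets.
\end{proof}

\subsection{Properties of \ticketRule}
Condorcet consistency is Step 1. The other two properties follow from a single inequality.

\begin{lemma}\label{lem:throw}
Under \ticketRule, every throw satisfies $0\le G\le3L$.
\end{lemma}
\begin{proof}
Let $i$ throw to $j$, turning $T$ into $T'$.

\textbf{Case 1} \emph{($T$ has a Condorcet winner)}\textbf{.} The winner is not $j$, so $r_j(T)=0$. If it is $i$, then $0\le G=r_j(T')\le1-r_i(T')=L$. Otherwise it is also undefeated in $T'$, and $G=L=0$.

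\textbf{Case 2} \emph{(only $T'$ has a Condorcet winner)}\textbf{.} The winner must be $j$, so $j\in A(T)$ and $i$ is its blocker. We count tickets in $T$. Team $j$ keeps one ticket from its own transfer and can pay only $i$, so $x_j(T)\ge3$. Team $i$ receives $n-3$ tickets from $j$. Any member of $A(T)$ that $i$ pays differs from $i$ and $j$, and so is beaten by $j$. By Lemma~\ref{lem:three} there is at most one such member, so $x_i(T)\ge3+(n-3)-1=n-1$. Since $r_j(T')=1$ and $r_i(T')=0$,
\[
0\le G=1-r_j(T)\le\frac{n-1}{n}\le3\,r_i(T)=3L.
\]

\textbf{Case 3} \emph{(neither has a Condorcet winner)}\textbf{.} Teams other than $i$ and $j$ have the same results in $T$ and $T'$, so they make the same transfers. Also $j\notin A(T)$ and $i\notin A(T')$, since otherwise $j$ would be undefeated in $T'$ or $i$ in $T$. Only two possible transfers remain to be compared.
\begin{itemize}
\item If $i\in A(T)$, its transfer gives $i$ one ticket and costs $j$ one. The throw removes this transfer.
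\item If $j\in A(T')$, its transfer gives $j$ one ticket and costs $i$ one. The throw adds this transfer.
\end{itemize}
Each of these changes lowers $x_i$ by one and raises $x_j$ by one. Hence $G=L\ge0$.
\end{proof}

Lemmas~\ref{lem:three} and~\ref{lem:throw}, together with Observation~\ref{obs:reduce}, prove our main result.

\begin{theorem}\label{thm:main}
For every number of teams, \ticketRule\ is Condorcet consistent, monotone, and $2$-NM$_\lambda$ for all $\lambda\ge2$. In particular, it is $2$-NM$_{11}$.
\end{theorem}

\section{Discussion and Conclusions}
Constant selfishness can be handled by looking only at teams with at most one loss. Like the rules of \cite{PSW,DLW}, \ticketRule\ treats the teams symmetrically and can be computed in time $O(n^2)$. Unlike them, it is the uniform lottery whenever every team has at least two losses. In particular, it is not top cycle consistent.

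Our analysis of the rule is asymptotically tight. For $n\ge5$, let $j$ beat everyone except $i$, and let $i$ beat only $j$. Arrange the other $n-2$ teams so that each loses at least once among themselves. Then $A(T)=\{j\}$, and a throw by $i$ to $j$ has $G/L=(3n-4)/n$, which tends to $3$. The conjecture of \cite{PSX} that $\lambda=1$ is attainable thus needs a different rule, and we leave it open.

\begin{thebibliography}{9}
\bibitem{AK} A.~Altman and R.~Kleinberg. Nonmanipulable randomized tournament selections. In \emph{AAAI}, pages 686--690, 2010.

\bibitem{APT} A.~Altman, A.~D. Procaccia, and M.~Tennenholtz. Nonmanipulable selections from a tournament. In \emph{IJCAI}, 2009.

\bibitem{DLW} K.~Ding, B.~Li, and F.~Wang. How well can strategyproof tournament rules resist pairwise manipulation? arXiv:2609.07062, 2026.

\bibitem{MSS} D.~Mik\v{s}an\'{\i}k, A.~Schvartzman, and J.~Soukup. On approximately strategy-proof tournament rules for collusions of size at least three. In \emph{ADT}, pages 33--47, 2024. arXiv:2407.17569.

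\bibitem{PSW} D.~Pennock, D.~Schoepflin, and K.~Wang. Strategyproof tournament rules for teams with a constant degree of selfishness. arXiv preprint, December 2025.

\bibitem{PSX} D.~Pennock, A.~Schvartzman, and E.~Xue. Toward fair and strategyproof tournament rules for tournaments with partially transferable utilities. In \emph{ADT}, pages 174--188, 2024. arXiv:2408.10346.

\bibitem{SSW} J.~Schneider, A.~Schvartzman, and S.~M. Weinberg. Condorcet-consistent and approximately strategyproof tournament rules. In \emph{ITCS}, pages 35:1--35:20, 2017.
\end{thebibliography}

\appendix
\section{The Original Rule}\label{app:old}
This appendix reproves the theorem of \cite{PSW} for their own rule. The outline and Case 2 below are theirs. We replace their convexity argument by Lemma~\ref{lem:three} applied to a random subset, a standard averaging device. We also use a symmetry to handle monotonicity and non-manipulability together.

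Let $\ell_a$ be the number of losses of team $a$, and put
\[
s_a=2^{1-\ell_a},\qquad t_k=2s_k+\sum_{a:\ k\text{ beats }a}s_a,\qquad W=\sum_k t_k=\sum_a(\ell_a+2)s_a.
\]
The rule \oldRule\ selects the Condorcet winner if there is one. Otherwise it outputs $r_k=\frac{t_k}{14}+\frac1n\left(1-\frac{W}{14}\right)$.

\begin{theorem}[\cite{PSW}]
For every number of teams, this is a valid tournament rule, and it is Condorcet consistent, monotone, and $2$-NM$_{11}$.
\end{theorem}
\begin{proof}
Keep each team independently with probability $1/2$. Let $Z_0$ and $Z_1$ count the teams with no loss and with exactly one loss in the resulting subtournament. Team $a$ is counted by $Z_0$ with probability $s_a/4$, and by $Z_1$ with probability $\ell_as_a/4$. So $W=4\,\mathbb E[2Z_0+Z_1]$. If $Z_0=0$, then $Z_1\le3$ by Lemma~\ref{lem:three}. Otherwise $Z_0=1$, and $Z_1\le1$ because a one-loss team must then be undefeated among the remaining teams. Hence $W\le12$. In the absence of a Condorcet winner, the numbers $r_k$ therefore satisfy $r_k\ge t_k/14$, and they sum to $1$.

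Condorcet consistency holds by definition. By Observation~\ref{obs:reduce}, it remains to show $0\le G\le12L$ in the three cases of Lemma~\ref{lem:throw}. Case 1 used only Condorcet consistency and is unchanged. In Case 2 we have $s_j(T)=1$, so $r_j(T)\ge2/14$ and $r_i(T)\ge1/14$. Thus $0\le G\le12/14\le12L$.

In Case 3, write
\[
14\,r_k=\frac{14}{n}+\sum_a c_a(k),\qquad c_a(k)=s_a\left(2\cdot\ind{k=a}+\ind{k\text{ beats }a}-\frac{\ell_a+2}{n}\right).
\]
The throw changes only the terms $a=i$ and $a=j$. Put $\sigma=s_j(T)$ and $\theta=\ell_j(T)/n\in[0,1]$. The throw doubles $s_j$ and lowers $\ell_j$ by one, so it raises $(\ell_j+2)s_j/n$ by $\theta\sigma$. Therefore $c_j(j)$ rises by $(2-\theta)\sigma$ and $c_j(i)$ falls by $(1+\theta)\sigma$. Both amounts lie in $[\sigma,2\sigma]$.

Apply the same computation to the reverse throw, with $\sigma'=s_i(T')$. It shows that from $T$ to $T'$, the term $c_i(j)$ rises and $c_i(i)$ falls, each by an amount in $[\sigma',2\sigma']$. So both $14G$ and $14L$ lie in $[\sigma+\sigma',\,2(\sigma+\sigma')]$, and $0\le G\le2L$.
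\end{proof}

\end{document}
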